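\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\Acal{{\mathcal A}}
\def\Bcal{{\mathcal B}}
\def\Fcal{{\mathcal F}}
\def\Ical{{\mathcal I}}
\def\Ocal{{\mathcal O}}
\def\g{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\ad{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Dimension subgroups of free products]{On the dimension subgroups of a free product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group has the dimension property if its lower central series is cut out by the powers of the augmentation ideal of its integral group ring. Free groups have this property, and it is inherited by direct products and retracts.

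We show that it is not inherited by free products. For every prime $p$ we construct a finite $p$-group $G$ with the dimension property such that $G*H$ has $p$-torsion in a dimension quotient whenever $H$ maps onto $\ZZ/p$. It follows that forming the free product with a finitely generated group $H$ preserves the dimension property precisely when $H$ is perfect.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\Gamma$ be a group and $\Ical$ the augmentation ideal of $\ZZ\Gamma$. The elements of $\Gamma$ that become $1$ in the truncated group ring $\ZZ\Gamma/\Ical^m$ make up the \emph{dimension subgroup} $D_m\Gamma$. It contains the term $\g_m\Gamma$ of the lower central series, and $\Gamma$ is said to have the \emph{dimension property} if the two are equal for all $m$. Magnus \cite{magnus} and Witt \cite{witt} proved this for free groups. In general the \emph{dimension quotient} $D_m\Gamma/\g_m\Gamma$ is a torsion group (Jennings \cite{jennings}), whose exponent is bounded in terms of $m$ (Sjogren \cite{sjogren}). It need not be trivial. Rips \cite{rips} found a $2$-group that shows this for $m=4$ and Gupta \cite{gupta} did so for every $m\ge 4$. Bartholdi and Mikhailov \cite{bm} used the homotopy groups of spheres to produce torsion of any prime order. The book \cite{mp} has a full account of the older work.

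It is immediate that the dimension property passes to direct products and to retracts. This note is about the corresponding question for free products, for which we know of neither a proof nor a counterexample in the literature. One might expect a positive answer. The theorem of Magnus and Witt is the case of infinite cyclic factors, and the examples just mentioned depend on carefully chosen relations, whereas a free product has no relations beyond those of its factors.

The answer turns out to be negative, already when one of the factors has order two or is infinite cyclic. Given a prime $p$, we construct an integer $k$ and a group $G$ with the dimension property such that $D_k(G*H)/\g_k(G*H)$ has an element of order $p$ for \emph{every} group $H$ that maps onto $\ZZ/p$. We can take $G$ to be torsion free nilpotent (Theorem \ref{thm:main}) or a finite $p$-group (Corollary \ref{cor:finite}). This also tells us which finitely generated groups can be added as a free factor without ever destroying the property: these are the perfect ones (Corollary \ref{cor:perfect}).

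The construction starts from the observation that a determinant of size $p$ can be expanded in two different bases. Comparing the expansions gives a Lie element that is a sum of certain products, but not a sum of the corresponding brackets. We then attach weights and powers of $p$ to the basis vectors in such a way that these are the only products that matter. The idea of tying powers of $p$ to depth in the lower central series goes back to Rips, and its use for singling out prescribed monomials is due to Bartholdi and Mikhailov. The realization of a filtration by means of polynomial sequences is in the spirit of Lazard \cite{lazard} and Leibman \cite{leibman}. No homotopy theory is needed.

\smallskip
We fix a prime $p$ for the whole paper. In a group, $[g,g']$ means $gg'g^{-1}g'^{-1}$. An \emph{N-series} on $\Gamma$ is a chain of subgroups $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$ with $[\Gamma_i,\Gamma_j]\subset\Gamma_{i+j}$; the commutator then makes $\oplus_m\Gamma_m/\Gamma_{m+1}$ a graded Lie ring \cite{lazard}. For a free abelian group $V$ we denote by $L^p(V)\subset V^{\otimes p}$ the span of the brackets $[v_1,[v_2,\dots,[v_{p-1},v_p]\dots]]$. We shall use that $L^p(V)$ is a direct summand of $V^{\otimes p}$ (\cite{bourbaki}, Ch.\ II, \S 3).

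\section{The two expansions of a determinant}\label{sect:det}
Let $E$ be the free abelian group with basis $e_1,\dots,e_p$. It has a second basis given by $e'_i:=e_1+\cdots+e_i$. Let $M\subset E^{\otimes p}$ be spanned by the tensors $e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(p)}$, with $\sigma$ running over the symmetric group $S_p$, and define $M'$ likewise with the second basis. Since the change of basis has determinant $1$, the tensor
\[
\textstyle \eps:=\sum_{\sigma}\sgn(\sigma)\, e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(p)}
\]
is given by the same formula in the second basis.

\begin{lemma}\label{lemma:sign}
We have $M\cap M'=\ZZ\eps$.
\end{lemma}
\begin{proof}
Suppose that $y=\sum_\rho c_\rho\, e'_{\rho(1)}\otimes\cdots\otimes e'_{\rho(p)}$ lies in $M$. Fix $\sigma\in S_p$ and $i<p$, and let $(l_1,\dots,l_p)$ be obtained from $(\sigma(1),\dots,\sigma(p))$ by changing the entry $i+1$ into $i$. The coefficient of $e_{l_1}\otimes\cdots\otimes e_{l_p}$ in $y$ is zero, because $y\in M$. It is also the sum of the $c_\rho$ for which $\rho(\nu)\ge l_\nu$ for all $\nu$. Adding up the entries shows that such a $\rho$ arises by raising a single $l_\nu$ by $1$, and this must be one of the two entries equal to $i$. Hence $c_\sigma+c_{(i,i+1)\sigma}=0$, so that $y$ is a multiple of $\eps$.
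\end{proof}

Now put $V:=E\otimes E$. It has the two bases $x_{ij}:=e_i\otimes e_j$ and $x'_{ij}:=e'_i\otimes e'_j$, which we think of as the entries of two square matrices. We identify $V^{\otimes p}$ with $E^{\otimes p}\otimes E^{\otimes p}$ and consider its subgroups
\[
W:=M\otimes M,\quad W':=M'\otimes M',\quad \Lambda:=W\cap L^p(V),\quad \Lambda':=W'\cap L^p(V).
\]
By a \emph{transversal} we mean a sequence of $p$ entries of one of the two matrices that has one entry in each row and one in each column. Thus $W$ resp.\ $W'$ is spanned by the products, in the tensor ring of $V$, of the transversals of the first resp.\ the second matrix.

\begin{lemma}\label{lemma:tau}
There exists a $\tau\in L^p(V)\cap (W+W')$ whose image in $V^{\otimes p}/(\Lambda+\Lambda')$ has order $p$.
\end{lemma}
\begin{proof}
For noncommuting variables $y_1,\dots,y_p$, write $\Sigma(y_1,\dots,y_p)$ for $\sum_\sigma y_{\sigma(1)}\cdots y_{\sigma(p)}$. Then
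\[
\textstyle \Omega:=\eps\otimes\eps=\sum_{\pi\in S_p}\sgn(\pi)\,\Sigma(x_{1\pi(1)},\dots,x_{p\pi(p)}),
\]
and the same formula holds with $x'$ instead of $x$. By Lemma \ref{lemma:sign}, every element of $W\cap W'$ is a rational multiple of $\Omega$. The map from $V^{\otimes p}$ to the polynomial ring in the $x_{ij}$ kills $L^p(V)$ and takes $\Omega$ to $p!\det(x_{ij})\not=0$. It follows that $\Lambda\cap\Lambda'=0$.

Next we recall an identity of Jacobson (\cite{jacobson}, Ch.\ V, \S 7). From $\binom{p-1}{i}\equiv(-1)^i \pmod p$ we get
\[
\textstyle (\ad y)^{p-1}(y_p)\equiv\sum_{i=0}^{p-1}y^i\,y_p\,y^{p-1-i}\pmod p .
\]
We substitute $y=y_1+\cdots+y_{p-1}$ and keep the terms that are linear in each variable. This gives a multilinear Lie polynomial $J(y_1,\dots,y_p)$ with integer coefficients that is congruent to $\Sigma(y_1,\dots,y_p)$ modulo $p$. So
\[
\textstyle \lambda:=\sum_\pi\sgn(\pi)\,J(x_{1\pi(1)},\dots,x_{p\pi(p)})
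\]
lies in $\Lambda\cap(\Omega+pW)$. The second matrix gives in the same way an element $\lambda'\in\Lambda'\cap(\Omega+pW')$. Hence $\tau:=(\lambda-\lambda')/p$ lies in $W+W'$. It also lies in $L^p(V)$, as this is a direct summand, and clearly $p\tau\in\Lambda+\Lambda'$.

Suppose that $\tau=\mu-\mu'$ with $\mu\in\Lambda$ and $\mu'\in\Lambda'$. Then $\lambda-p\mu=\lambda'-p\mu'$ lies in $\Lambda\cap\Lambda'=0$. This makes $\lambda$, and hence $\Omega$, divisible by $p$ in $W$. But the coefficients of $\Omega$ on the basis of $W$ are $\pm1$.
\end{proof}

\begin{example}
For $p=2$ we have $\lambda=[x_{11},x_{22}]-[x_{12},x_{21}]$ and
\[
\tau=(x'_{22}x'_{11}-x'_{21}x'_{12})-(x_{22}x_{11}-x_{21}x_{12})=[x_{12},x_{11}].
\]
So $\tau$ measures how a determinant with noncommuting entries is affected by row and column operations.
\end{example}

\section{The filtered lattice}\label{sect:lattice}
Let $q=p^c$ be the exponent of the $p$-primary torsion subgroup of the finitely generated abelian group $V^{\otimes p}/(\Lambda+\Lambda')$. In that group no element of order $p$ is divisible by $q$. So for an integer $m$ we have
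\begin{equation}\label{eqn:modq}
m\tau\in\Lambda+\Lambda'+qV^{\otimes p}\quad\text{only if $p$ divides $m$.}
\end{equation}

Let $X$ be the set of the $2p^2$ symbols $x_{ij}$ and $x'_{ij}$. These are regarded as distinct, although $x_{11}$ and $x'_{11}$ represent the same vector.

\begin{lemma}\label{lemma:delta}
There is a function $\delta:X\to\ZZ$ such that a sequence $x_1,\dots,x_p$ in $X$ is a transversal if and only if $\delta(x_1)+\cdots+\delta(x_p)=0$.
\end{lemma}
\begin{proof}
Put $N:=p^2+1$ and
\[
\textstyle \delta(x_{ij}):=p(N^i+N^{p+j})-\sum_{l=1}^{2p}N^l,\qquad \delta(x'_{ij}):=N^{2p}\delta(x_{ij}).
\]
Number the rows and then the columns of the first matrix by $1,\dots,2p$, and those of the second by $2p+1,\dots,4p$. Let $n_l$ be the number of terms of our sequence that lie in line $l$, and $m_l$ the number of terms in the matrix to which that line belongs. Then
\[
\textstyle \sum_\nu\delta(x_\nu)=\sum_{l=1}^{4p}(pn_l-m_l)N^l .
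\]
The coefficients have absolute value $<N$, so the sum vanishes if and only if $pn_l=m_l$ for all $l$. This forces $m_l\in\{0,p\}$, and then it says that all the terms lie in one matrix and that each line of this matrix contains exactly one of them.
\end{proof}

We now fix the positive integers
\[
d:=\max_{x\in X}|\delta(x)|,\quad r:=2pc+p^2,\quad h:=rd,\quad n:=(p+1)h,\quad k:=2pn,
\]
and assign to every $x\in X$ a vector and a weight:
\[
\tilde x:=q^{d+\delta(x)}x\in V,\qquad w(x):=n+r\delta(x).
\]
For $m\ge1$, let $A_m\subset V$ be spanned by the $\tilde x$ with $w(x)\ge m$. Then $A:=A_1$ has finite index in $V$, and we have $A=A_{n-h}$ and $A_{n+h+1}=0$. Put
\[
\theta:=q^{pd}\tau .
\]
We define the \emph{weight} of an expression $p^j\tilde x_1\cdots\tilde x_p$ (where $j\ge0$) to be $pj+\sum_\nu w(x_\nu)$. We do the same when the product is replaced by an iterated bracket of $\tilde x_1,\dots,\tilde x_p$, and speak of \emph{product expressions} and \emph{bracket expressions}.

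\begin{lemma}\label{lemma:theta}
The tensor $\theta$ has the following two properties.
\begin{enumerate}
\item[(i)] It lies in $L^p(A)$, and it is an integral linear combination of products $\tilde x_1\cdots\tilde x_p$ with $\sum_\nu w(x_\nu)=pn$.
\item[(ii)] If $m\theta$ is an integral linear combination of bracket expressions of weight $\ge pn-p^2$ and product expressions of weight $\ge pn-p^2+n$, then $p$ divides $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a transversal we have $\tilde x_1\cdots\tilde x_p=q^{pd}x_1\cdots x_p$ and $\sum_\nu w(x_\nu)=pn$. Since $\tau\in W+W'$, this gives the second assertion of (i). In particular $\theta\in A^{\otimes p}$. A nonzero multiple of $\theta$ lies in the direct summand $L^p(A)$, and hence so does $\theta$.

For (ii), consider one of the expressions that occur, and put $\Delta:=\sum_\nu\delta(x_\nu)$. Its weight is $pn+r\Delta+pj$, and its value is $q^{pd}p^{j+c\Delta}$ times a product or bracket of $x_1,\dots,x_p$. If $j+c\Delta\ge c$, then it lies in $q^{pd+1}V^{\otimes p}$. Otherwise $0\le j<c(1-\Delta)$, so that $\Delta\le0$ and the weight is less than
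\[
pn+pc+(r-pc)\Delta .
\]
For $\Delta\le-1$ this bound is at most $pn+2pc-r=pn-p^2$, which is excluded. So $\Delta=0$ and $x_1,\dots,x_p$ is a transversal. The weight is then less than $pn+pc\le pn-p^2+n$, and so we are dealing with a bracket expression. It therefore lies in $q^{pd}\Lambda$ or in $q^{pd}\Lambda'$. We divide by $q^{pd}$ and apply \eqref{eqn:modq}.
\end{proof}

\section{The first factor}\label{sect:factor}
We place the filtration of $A$ inside the lower central series of a group. For $m\ge1$, let $\Acal_m$ be the group of functions $\ZZ\to A$ of the form
\[
\textstyle \xi\mapsto\sum_{i\ge0}\binom{\xi}{i}a_i\qquad\text{with } a_i\in A_{m+i},
\]
and put $\Acal:=\Acal_1$. This is a free abelian group of finite rank. We regard $A_m$ as the subgroup of constant functions in $\Acal_m$. Let $s$ be the shift, $(sf)(\xi):=f(\xi+1)$, and write $\p:=s-1$. Since $\p$ takes $\binom{\xi}{i+1}$ to $\binom{\xi}{i}$ and kills the constants, we have $\p\Acal_m=\Acal_{m+1}$. We define
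\[
G:=\Acal\rtimes\langle s\rangle ,
\]
where $\langle s\rangle$ is infinite cyclic.

The next lemma is well known (see for instance \cite{sandling}). We include the short proof.

\begin{lemma}\label{lemma:split}
Let $C$ be a cyclic group with generator $s$, let $Y$ be a $C$-module and put $\Gamma:=Y\rtimes C$. Then $D_m\Gamma=\g_m\Gamma=(s-1)^{m-1}Y$ for $m\ge2$.
\end{lemma}
\begin{proof}
Clearly $(s-1)^{m-1}Y\subset\g_m\Gamma\subset D_m\Gamma\subset D_2\Gamma=\g_2\Gamma\subset Y$. Let $(f,g)\in\Gamma$ act on $Y\oplus\ZZ$ by $(y,l)\mapsto(gy+lf,l)$. Then $\Ical$ maps $Y\oplus\ZZ$ to $Y$, and $(s-1)^iY$ to $(s-1)^{i+1}Y$. An element $f\in Y$ moves the vector $(0,1)$ by $(f,0)$. So if $f\in D_m\Gamma$, then $f\in(s-1)^{m-1}Y$.
\end{proof}

Thus $G$ is a finitely generated torsion free nilpotent group with the dimension property, and $A_m\subset\g_mG$ for all $m$.

\section{The free product}\label{sect:free}

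\begin{theorem}\label{thm:main}
If a group $H$ maps onto $\ZZ/p$, then $D_k(G*H)/\g_k(G*H)$ contains an element of order $p$.
\end{theorem}
\begin{proof}
Put $P:=G*H$ and let $\Ical$ be the augmentation ideal of $\ZZ P$. Choose a homomorphism $\chi:H\to\ZZ/p$ and a $t\in H$ with $\chi(t)=1$. Let
\[
b:=[s,[s,\dots,[s,t]\dots]]\in\g_nP,
\]
where $s$ appears $n-1$ times. By Lemma \ref{lemma:theta}(i) we can write $\theta$ as a finite sum $\sum_\nu[a_{\nu1},[a_{\nu2},\dots,a_{\nu p}]\dots]$ with all $a_{\nu i}\in A$. We replace the Lie brackets by group commutators, the sum by a product and each $a_{\nu i}$ by $[a_{\nu i},b]$. This defines
\begin{equation}\label{eqn:z}
\textstyle z:=\prod_\nu\big[[a_{\nu1},b],\big[[a_{\nu2},b],\dots,[a_{\nu p},b]\big]\dots\big]\in P .
\end{equation}
We shall prove that $z\in D_kP$, and that $z^m\in\g_kP$ only if $p$ divides $m$. Since $D_kP/\g_kP$ is a torsion group \cite{jennings, sjogren}, some power of $z$ is then as desired.

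We will make repeated use of the identity
\begin{equation}\label{eqn:comm}
[g,g']-1=\big((g-1)(g'-1)-(g'-1)(g-1)\big)g^{-1}g'^{-1}
\end{equation}
for units of a ring. If $K$ is an ideal and $g_1,\dots,g_p$ are units in $1+K$, then it shows by induction that their iterated commutator is congruent modulo $K^{p+1}$ to $1$ plus the iterated Lie bracket of the $g_i-1$.
\vskip2mm

\emph{Step 1: $z$ lies in $D_kP$.}

For $a\in A$, put $u(a):=[a,b]-1$. If $a\in A_m$, then $u(a)\in\Ical^{m+n}$. In particular $u$ takes its values in $K:=\Ical^{2n-h}$. For $a,a'\in A$ we have, writing the group law of $A\subset P$ multiplicatively for a moment,
\[
[aa',b]=[a,[a',b]]\cdot[a',b]\cdot[a,b],
\]
and here the first factor lies in $\g_{3n-2h}P$. So $u$ is additive modulo $\Ical^{3n-2h}$. Since
\[
(p-1)(2n-h)+(3n-2h)=2pn+n-(p+1)h=k,
\]
the product $u(a_1)\cdots u(a_p)$ is multilinear modulo $\Ical^k$. It thus defines a homomorphism $U:A^{\otimes p}\to\ZZ P/\Ical^k$. We have $K^{p+1}=\Ical^{k+n}$, and so the observation following \eqref{eqn:comm} shows that $z-1$ maps to $U(\theta)$ in $\ZZ P/\Ical^k$.

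If $\sum_\nu w(x_\nu)=pn$, then $u(\tilde x_1)\cdots u(\tilde x_p)\in\Ical^{pn+pn}=\Ical^k$. Hence $U(\theta)=0$ by Lemma \ref{lemma:theta}(i).
\vskip2mm

\emph{Step 2: Construction of a group $Q$ with an N-series.}

Let $R$ be the tensor ring of $\ZZ\beta\oplus A$ modulo the tensors of degree $>p$, and let $R_+$ be its part of positive degree. By a \emph{letter} we mean either $\beta$, to which we give the height $n+p$, or one of the $\tilde x$, to which we give the height $n+p+w(x)$. An expression consisting of $p^j$ times a nonempty product or an iterated bracket of letters has as its \emph{height} the sum of $pj$ and the heights of these letters. (A single letter counts as a bracket.) For $m\ge 1$, let $R_m$ resp.\ $L_m$ be spanned by the product expressions resp.\ the bracket expressions of height $\ge m$. So $L_m\subset R_m$, $R_iR_j\subset R_{i+j}$, $[L_i,L_j]\subset L_{i+j}$ and $R_+=R_{n+p}$. We put
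\[
K_m:=L_m+R_{m+n}.
\]
Then $K_1=R_+$ and
\begin{equation}\label{eqn:K}
R_+K_m+K_mR_+\subset R_{m+n+p}\subset K_{m+p},\quad pK_m\subset K_{m+p},\quad [K_i,K_j]\subset K_{i+j}.
\end{equation}
In particular $K_m$ is a nilpotent ideal of $R$, so that $1+K_m$ is a normal subgroup of $1+R_+$. By \eqref{eqn:comm} and \eqref{eqn:K} these subgroups form an N-series. The binomial formula and \eqref{eqn:K} also show that the $p$th power of an element of $1+K_m$ lies in $1+K_{m+p}$. As $\beta\in L_{n+p}$, this gives
\begin{equation}\label{eqn:beta}
(1+\beta)^{p^j}\in1+K_{n+p+pj}\qquad(j\ge0).
\end{equation}

For $a\in A$, let $\alpha_a$ be the automorphism of $R$ that fixes $A$ pointwise and takes $\beta$ to $\beta+a$. This defines an action of $A$ on $R$. If $a\in A_i$, then $a$ is a linear combination of letters whose height exceeds that of $\beta$ by at least $i$. So $\alpha_a-1$ maps $R_m$ to $R_{m+i}$ and $L_m$ to $L_{m+i}$, and hence $K_m$ to $K_{m+i}$. It follows that for $g\in1+K_m$,
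\[
\alpha_a(g)g^{-1}=1+(\alpha_a(g)-g)g^{-1}\in1+K_{m+i}.
\]
We now form
\[
Q:=(1+R_+)\rtimes A,\qquad Q_m:=(1+K_m)\rtimes A_m ,
\]
and keep the notation $\alpha_a$ for the elements of the second factor. The preceding shows that $Q_m$ is normal in $Q$, and that the elements of $1+K_i$ and of $A_i$ commute modulo $Q_{i+j}$ with those of $1+K_j$ and of $A_j$. So $(Q_m)_m$ is an N-series on $Q$.
\vskip2mm

\emph{Step 3: If we substitute $\alpha_a$ for $a\in A$ and $1+\beta$ for $b$ in \eqref{eqn:z}, then the $m$th power of the result lies in $Q_k$ only if $p$ divides $m$.}

We have
\[
[\alpha_a,1+\beta]=(1+\beta+a)(1+\beta)^{-1}\equiv1+a\pmod{R_+^2}.
\]
Since $R_+^{p+1}=0$, the substitution yields $1+\theta$, and its $m$th power is $1+m\theta$. Suppose that $m\theta\in L_k+R_{k+n}$. We put $\beta=0$ and retain only the terms of degree $p$. The height of a remaining expression is $pn+p^2$ plus its weight in the sense of Section \ref{sect:lattice}. As $k=2pn$, we have then written $m\theta$ as a combination of bracket expressions of weight $\ge pn-p^2$ and product expressions of weight $\ge pn-p^2+n$. Lemma \ref{lemma:theta}(ii) tells us that $p$ divides $m$.
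\vskip2mm

\emph{Step 4: $z^m\in\g_kP$ only if $p$ divides $m$.}

Let $\zeta$ be a primitive $p$th root of unity, $\Ocal:=\ZZ[\zeta]$ and $\Ocal_m:=(\zeta-1)^{\max(0,m-n)}\Ocal$. Let $\Bcal_m$ be the group of functions $\ZZ\to\Ocal$ of the form $\sum_{i=0}^{n-1}\binom{\xi}{i}v_i$ with $v_i\in\Ocal_{m+i}$, and put $\Bcal:=\Bcal_1$. The abelian group $C:=\langle s\rangle\times\langle\zeta\rangle$ acts on $\Bcal$ by shift and multiplication. It also acts on $\Acal$, with $\zeta$ acting trivially. Both $s-1$ and $\zeta-1$ map $\Acal_m$ to $\Acal_{m+1}$ and $\Bcal_m$ to $\Bcal_{m+1}$. Put
\[
\Fcal:=\Acal*\Bcal,\qquad \Gamma:=\Fcal\rtimes C .
\]
Let $f_0\in\Bcal$ be the function $\binom{\xi}{n-1}$. Since $1+\zeta+\cdots+\zeta^{p-1}=0$, the element $(f_0,\zeta)$ of $\Gamma$ has order $p$. So there is a homomorphism $\psi:P\to\Gamma$ that is the evident inclusion on $G$ and takes $g\in H$ to $(f_0,\zeta)^{\chi(g)}$. It takes $[s,t]$ to $\p f_0$, and hence $b$ to $\p^{n-1}f_0$, which is the constant function with value $1$ in $\Bcal$.

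Put $\Fcal_1:=\Fcal$. For $m\ge2$, let $\Fcal_m$ be the normal subgroup of $\Fcal$ generated by $\Acal_m$, $\Bcal_m$ and the $[\Fcal_i,\Fcal_j]$ with $i+j=m$. By induction these subgroups decrease, and so they form a $C$-invariant N-series on $\Fcal$. The associated graded Lie ring is generated by the images of the $\Acal_m$ and $\Bcal_m$ in degree $m$. These are fixed by $C$, and so $C$ acts trivially on every $\Fcal_m/\Fcal_{m+1}$. Hence $[\Gamma,\Fcal_m]\subset\Fcal_{m+1}$ and $\Gamma/\Fcal_2$ is abelian. We conclude that $\g_k\Gamma\subset\Fcal_k$.

Choose an additive map $\ell:\Ocal\to\ZZ$ with $\ell(1)=1$ and define $\phi:\Fcal\to Q$ by
\[
\phi(f):=\alpha_{f(0)}\quad(f\in\Acal),\qquad \phi(f):=(1+\beta)^{\ell(f(0))}\quad(f\in\Bcal).
\]
Clearly $\phi(\Acal_i)\subset Q_i$. We also have $\phi(\Bcal_i)\subset Q_i$. For $i<n$ this follows from $1+\beta\in Q_n$. For $n+pj\le i<n+p+pj$ we have $\Ocal_i\subset(\zeta-1)^{pj}\Ocal\subset p^j\Ocal$, and so it follows from \eqref{eqn:beta}. Since $(Q_i)_i$ is an N-series, induction gives $\phi(\Fcal_i)\subset Q_i$ for all $i$.

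The element $\psi(z)$ lies in $\Fcal$, and $\phi\psi(z)$ is the result of the substitution of Step 3. If $z^m\in\g_kP$, then $\psi(z)^m\in\Fcal_k$ and hence $\phi\psi(z)^m\in Q_k$. So $p$ divides $m$.
\end{proof}

\section{The finite case}\label{sect:finite}

\begin{corollary}\label{cor:finite}
There is a finite $p$-group $\overline G$ with the dimension property such that $D_k(\overline G*H)/\g_k(\overline G*H)$ contains an element of order $p$ for every group $H$ that maps onto $\ZZ/p$.
\end{corollary}
\begin{proof}
First take $H=\ZZ/p$. The finitely generated nilpotent group $P/\g_kP$ is residually finite, and the image of $z$ in it has finite order divisible by $p$. Choose a finite quotient in which that order is unchanged and project onto its Sylow $p$-subgroup. This gives a homomorphism from $G*\ZZ/p$ to a finite $p$-group $\Pi$ with $\g_k\Pi=1$ that does not kill $z$.

Let $l$ be the order of $\Pi$. The shift $s$ acts unipotently on the finite $p$-group $\Acal/l\Acal$, and so $s^{l'}$ acts trivially on it for some power $l'\ge l$ of $p$. Put $\overline G:=(\Acal/l\Acal)\rtimes\ZZ/l'$. This group has the dimension property by Lemma \ref{lemma:split}, and our homomorphism factors through $\overline G*\ZZ/p$.

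For general $H$, the image of $z$ in $\overline G*H$ lies in $D_k(\overline G*H)$ and is not killed by the composite $\overline G*H\to\overline G*\ZZ/p\to\Pi$. So its order modulo $\g_k(\overline G*H)$, which is finite, is divisible by $p$.
\end{proof}

\begin{corollary}\label{cor:perfect}
For a finitely generated group $H$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma*H$ has the dimension property for every group $\Gamma$ that has it;
\item[(ii)] $\Gamma*H$ has the dimension property for every finite nilpotent group $\Gamma$ that has it;
\item[(iii)] $H$ is perfect.
\end{enumerate}
\end{corollary}
\begin{proof}
It is clear that (i) implies (ii). If $H$ is not perfect, then it maps onto $\ZZ/p$ for some prime $p$, and (ii) fails by Corollary \ref{cor:finite}. If $H$ is perfect, then the kernel of the retraction $\Gamma*H\to\Gamma$ lies in every $\g_m(\Gamma*H)$. So $\g_m(\Gamma*H)$ is the preimage of $\g_m\Gamma=D_m\Gamma$, and this preimage contains $D_m(\Gamma*H)$.
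\end{proof}

\begin{remark}
For finitely generated $H$, the hypothesis of Corollary \ref{cor:finite} is also necessary. If $H$ does not map onto $\ZZ/p$, then $H/\g_mH$ is finite of order prime to $p$. The nilpotent group $(\overline G*H)/\g_m(\overline G*H)$ is then the direct product of $\overline G/\g_m\overline G$ and $H/\g_mH$. The dimension quotient projects trivially to the first factor, and so it has no $p$-torsion.
\end{remark}

\begin{remark}
The finite $p$-group $\Pi$ has $\g_k\Pi=1$ and $D_k\Pi\not=1$. We have thus obtained in passing an elementary proof of the theorem of Bartholdi and Mikhailov \cite{bm} that every prime occurs in some dimension quotient.
\end{remark}

\begin{remark}
Our first factor is metabelian, but its nilpotency class is large, and we made no attempt to keep it or $k$ small. We do not know whether a free product of abelian groups, or even of cyclic groups, always has the dimension property.
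\end{remark}

\end{document}
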